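\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Self-trapping in the doped Hubbard model]{Self-trapping in the Hartree--Fock theory\\ of the doped Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At half filling, the Hartree--Fock ground state of the repulsive Hubbard model on a hypercubic lattice is a N\'eel antiferromagnet. We study the ground states when electrons or holes are added, for every value of the coupling and with no symmetry assumption. In every dimension, at small doping, all but a bounded amount of the added charge is confined near a number of sites proportional to that charge. In particular the ground state is not a uniformly doped antiferromagnet or a spiral. In dimensions one, two and three, a single added particle is always self-trapped around one point, and the ground states converge along subsequences to a solution of the Hartree--Fock equations on the infinite lattice. This proves the existence of spin bags.
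\end{abstract}

\maketitle

\section{Introduction}

This paper gives what is, to our knowledge, the first proof that charge added to the half-filled Hubbard model traps itself in unrestricted Hartree--Fock theory, however weak the repulsion.

The Hartree--Fock theory of this model is widely used, but its true minimizers are known in few cases. Bach, Lieb and Solovej (\cite{BLS}) proved in 1994 that at half filling they are N\'eel antiferromagnets. Bach, Lieb and Travaglia (\cite{BLT}) proved ferromagnetism in a regime of strong coupling. The lightly doped antiferromagnet, which is the case of interest for the cuprates, has remained open.

Physicists have a definite picture of this case. In 1988, Schrieffer, Wen and Zhang (\cite{SWZ}) proposed that an added particle deforms the antiferromagnetic order and is bound by the deformation. The resulting object is called a \emph{spin bag}. Numerical solutions of the Hartree--Fock equations display such bags (\cite{Su}, \cite{Verges}) and, at finite doping, charged domain walls (\cite{ZG}, \cite{Schulz}).

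Let $\Lambda=(\Z/L\Z)^d$ with $L\ge4$ even. We write $x\sim y$ for nearest neighbours, $|x-y|$ for the graph distance, and $(-1)^x=(-1)^{x_1+\dots+x_d}$. The Hubbard Hamiltonian with coupling $U>0$ is
\begin{equation}\label{eqhubbard}
-\sum_{x}\sum_{y\sim x}\sum_{s=\uparrow,\downarrow}c^*_{xs}c_{ys}+U\sum_x\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big).
\end{equation}
A \emph{density matrix} is an operator $0\le\gamma\le1$ on $\ell^2(\Lambda;\C^2)$. Its excess charge $\rho_x\in\R$ and its magnetization $m_x\in\R^3$ are defined by
\[
\gamma(x,x)=\tfrac12(1+\rho_x+m_x\cdot\sigma),
\]
where $\sigma$ is the vector of Pauli matrices. Let $(Tu)(x)=-\sum_{y\sim x}u(y)$, with symbol $\varepsilon(p)=-2\sum_j\cos p_j$. The Hartree--Fock energy and the mean-field operator are
\begin{equation}\label{eqenergy}
\cE(\gamma)=\tr(T\gamma)+\frac U4\sum_x\big(\rho_x^2-|m_x|^2\big),\qquad
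H_\gamma=T+\frac U2(\rho-m\cdot\sigma).
\end{equation}
When $\gamma$ is a projector, $\cE(\gamma)$ is the expectation of (\ref{eqhubbard}) in the corresponding Slater determinant. For real $q$ with $|q|\le|\Lambda|$, we consider the minimization problem
\begin{equation}\label{eqmin}
E_L(q)=\min\big\{\cE(\gamma);\ 0\le\gamma\le1,\ \tr\gamma=|\Lambda|+q\big\},
\end{equation}
and we set $I_L(q)=E_L(q)-E_L(0)$. If $q$ is an integer, the minimum is attained at a projector (\cite{Lieb}; see lemma \ref{lembasic}). We call any such projector a \emph{ground state of charge $q$}. Its spins need not be collinear.

At half filling, the mean-field operator has the spectral gap $(-\Delta_L,\Delta_L)$. The number $\Delta_L>0$ and its infinite-volume counterpart $\Delta>0$ are defined by
\begin{equation}\label{eqgap}
\frac1{|\Lambda|}\sum_{p\in\frac{2\pi}L\Lambda}\frac1{\sqrt{\varepsilon(p)^2+\Delta_L^2}}
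=\frac2U=\int_{[0,2\pi]^d}\frac{1}{\sqrt{\varepsilon(p)^2+\Delta^2}}\,\frac{dp}{(2\pi)^d}.
\end{equation}
Since $1/|\varepsilon|$ is not integrable, $\Delta\in(0,U/2]$ exists for every $U>0$. By monotonicity and convergence of Riemann sums, $\Delta_L$ exists for large $L$ and tends to $\Delta$.

Our first result says that, at small doping, the added charge does not spread over the lattice.

\begin{thm}\label{thmdoping}
Let $d\ge1$ and $U>0$. There are positive constants $\nu$, $L_0$, $C$ and $(C_N)_{N\ge1}$ with the following property. Let $L\ge L_0$ and let $\gamma$ be a ground state of charge $q$, with $1\le|q|\le\nu|\Lambda|$. Then there are a set $\cD\subset\Lambda$ with $|\cD|\le C|q|$ and a function $w\ge0$ with $\sum_xw_x\le C$ such that
\begin{equation}\label{eqconfine}
|\rho_x|\le C_N\big(1+\dist(x,\cD)\big)^{-N}+w_x\qquad\text{for all }x\in\Lambda,\ N\ge1.
\end{equation}
If $d\le3$, one can take $w=0$.
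\end{thm}

\begin{cor}\label{corperiod}
There are $c>0$ and $q_0$, with $q_0=1$ if $d\le3$, such that the following holds for $L\ge L_0$ and $q_0\le|q|\le\nu|\Lambda|$. Every ground state of charge $q$ satisfies $\max_x|\rho_x|\ge c$, and the group of translations preserving $\rho$ has index at least $c|\Lambda|/|q|$.
\end{cor}

Thus, as the doping $q/|\Lambda|$ tends to zero, the amplitude of the charge modulation stays bounded below, and any unit cell must grow at least like the inverse of the doping. This excludes all states of constant density, in particular the uniformly doped N\'eel state and the uniform spirals.

For a single added particle in the physical dimensions we obtain more.

\begin{thm}\label{thmbag}
Let $d\in\{1,2,3\}$ and $U>0$. Then $\lim_{L\to\infty}I_L(\pm1)$ exists and is strictly smaller than $\Delta$. Moreover, for large $L$, every ground state of charge $\pm1$ has a centre $x_0\in\Lambda$ such that
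\[
|\rho_x|\le C_N(1+|x-x_0|)^{-N}\qquad\text{for all }x\in\Lambda,\ N\ge1,
\]
where $C_N$ depends only on $N$, $d$ and $U$.
\end{thm}

In the next statement, $\Lambda$ is identified with the box $(-L/2,L/2]^d\cap\Z^d$ and operators are extended by zero.

\begin{thm}\label{thmsolution}
Let $d\in\{1,2,3\}$ and $U>0$. Any sequence of ground states of charge $1$ with $L\to\infty$ has a subsequence which, after translations, converges strongly to a projector $\gamma$ on $\ell^2(\Z^d;\C^2)$. This projector solves the Hartree--Fock equations
\begin{equation}\label{eqHF}
\one_{(-\infty,\mu)}(H_\gamma)\le\gamma\le\one_{(-\infty,\mu]}(H_\gamma),
\end{equation}
where $\mu\in(0,\Delta)$ is a discrete eigenvalue of $H_\gamma$ with an exponentially decaying eigenvector. Its excess charge decays faster than any power, $\sum_x\rho_x=1$, and
\begin{equation}\label{eqneelinfinity}
\sum_x\Big(|m_x|-\frac{2\Delta}U\Big)^2+\sum_{x\sim y}|m_x+m_y|^2<\infty.
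\end{equation}
\end{thm}

This solution is a spin bag: one localized electron, on a level inside the gap, in a background which is antiferromagnetic at infinity.

The reason why no lower bound on $U$ is needed is geometric. The upper band $\sqrt{\varepsilon^2+\Delta^2}$ attains its minimum on the whole hypersurface $\{\varepsilon=0\}$, which is flat to second order at $(\pi/2,\dots,\pi/2)$. A wave packet of size $R^3\times R\times\dots\times R$ built at this momentum has kinetic energy of order $R^{-6}$. The relaxation of the Fermi sea around it gains at least $cR^{-d-2}$, and this wins when $d\le3$. Such packets are Knapp examples; they are used for dispersions with a degenerate minimum in \cite{FJMM} and \cite{LeW}. When $d\ge4$ we use clusters of boundedly many electrons instead, and this is the origin of the term $w$ in (\ref{eqconfine}). We do not claim that a single particle is trapped when $d\ge4$. Nor do we decide whether the set $\cD$ consists of separate bags, of stripes or of a macroscopic droplet.

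The closest earlier work compares homogeneous states. Langmann and Wallin (\cite{LW}; see also \cite{LL}) found ``mixed'' regions of the phase diagram, where none of the paramagnetic, ferromagnetic and N\'eel states is optimal. Charlier, Langmann and Lenells (\cite{CLL}) recently proved that such regions exist for $d=2$, and they state the expectation that the true state there breaks translation invariance in a more complicated way. A comparison of this kind does not describe the minimizers, and it says nothing about finitely many added particles. Our results concern the minimizers themselves. Charged states in a Fermi sea have been studied by concentration-compactness (\cite{Lions}) in other models: see \cite{HLS} for the Dirac sea, and \cite{LR} for polarons in a reduced Hartree--Fock crystal. In our problem the energy is not convex and the sea breaks a continuous symmetry. A state of finite energy therefore need not be a Hilbert--Schmidt perturbation of any fixed N\'eel state. For this reason we measure $\gamma$ against the spectral subspaces of an operator built from its own magnetization.

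Section \ref{secproperties} collects the properties of $\cE$ and $H_\gamma$ that we need. Theorem \ref{thmdoping} and its corollary are proved in section \ref{secdoping}, theorem \ref{thmbag} in section \ref{secbag}, and theorem \ref{thmsolution} in section \ref{secsolutions}. A gluing lemma is proved in the appendix.

\section{Properties of the energy $\cE$ and of the operator $H_\gamma$}\label{secproperties}

From now on $L$ is large, and $c$, $C$ denote positive constants depending only on $d$ and $U$. We write $\|\cdot\|_{\HS}$ and $\|\cdot\|_1$ for the Hilbert--Schmidt and trace norms, and $\one_x$ for the projector on the site $x$. Every density matrix has $|\rho_x|+|m_x|\le1$, so $\|H_\gamma\|\le2d+U$.

For self-adjoint $Q$, expanding (\ref{eqenergy}) gives
\begin{equation}\label{eqexpand}
\cE(\gamma+Q)=\cE(\gamma)+\tr(H_\gamma Q)+U\sum_x\det Q(x,x).
\end{equation}
Moreover $H_{\gamma+Q}=H_\gamma+V_Q$, where $V_Q$ is multiplication by the matrix
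\[
V_Q(x)=U\big(\tr Q(x,x)-Q(x,x)\big).
\]
For a field $\phi$ with values in $\R^3$, we set $K_\phi=T+\phi\cdot\sigma$. Then
\[
H_\gamma=K_{\phi_\gamma}+\frac U2\rho,\qquad\text{where }\phi_\gamma=-\frac U2m.
\]

The antiunitary map $(\cC u)(x)=(-1)^x\sigma_2\overline{u(x)}$ satisfies $\cC K_\phi\cC^{-1}=-K_\phi$. Hence the spectrum of $K_\phi$ is symmetric, and
\begin{equation}\label{eqodd}
\tr g(K_\phi)(x,x)=0\qquad\text{for every real odd function }g.
\end{equation}
The density matrix $\bar\gamma=1-\cC\gamma\cC^{-1}$ has the same kinetic energy and magnetization as $\gamma$, and excess charge $-\rho$. It is therefore enough to prove the theorems for $q>0$.

\begin{lem}\label{lembasic}
The function $I_L$ is even, nondecreasing in $|q|$ and concave on $[0,1]$. For integer $q$, ground states exist and $I_L(q)\le C|q|$. Every ground state satisfies (\ref{eqHF}), where $\mu$ is its highest occupied eigenvalue, and
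\begin{equation}\label{eqmupositive}
2q\mu\ge U\sum_x\rho_x^2.
\end{equation}
In particular $\mu>0$ if $q\ge1$.
\end{lem}

\begin{proof}
For $|s|\le1$, the matrix $\frac{1+s}2\gamma+\frac{1-s}2\bar\gamma$ has excess charge $s\rho$ and energy at most $\cE(\gamma)$. So $I_L(sq)\le I_L(q)$.

We next recall the argument of \cite{Lieb}. If $Q=|u\rangle\langle u|-|v\rangle\langle v|$, then $\det Q(x,x)\le0$, so $\cE$ is concave in the direction $Q$. If a minimizer has two eigenvalues in $(0,1)$, we can thus transfer occupation between them, without raising the energy, until one reaches $0$ or $1$. So some minimizer has at most one eigenvalue in $(0,1)$. For integer $q$ it is a projector. For $\theta\in[0,1]$ we obtain
\[
E_L(\theta)=\min\big\{\cE(\gamma)+\theta\langle\psi,H_\gamma\psi\rangle\big\},
\]
where $\gamma$ runs over projectors of rank $|\Lambda|$ and $\psi$ over unit vectors in $\ker\gamma$. This is concave in $\theta$. Adding one orbital to a ground state gives $I_L(q+1)\le I_L(q)+2d+U$.

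By (\ref{eqexpand}) and convexity of the constraints, a ground state $\gamma$ minimizes $\tr(H_\gamma\,\cdot)$ at fixed trace. This gives (\ref{eqHF}). Write $H_\gamma=K+W$ with $W=U\rho/2$. Then $\gamma$ minimizes $\tr((K+W-\mu)\,\cdot)$ over all density matrices, and by conjugation $\bar\gamma$ minimizes $\tr((K-W+\mu)\,\cdot)$. Testing each against the other and adding, we find $\tr((W-\mu)(\gamma-\bar\gamma))\le0$, which is (\ref{eqmupositive}).
\end{proof}

Let $A=(T^2+\Delta_L^2)^{1/2}$. For $K=K_\phi$, with positive and negative parts $K_\pm\ge0$, we define
\[
Y=|K|-A,\qquad B=K^2-A^2=|K|Y+YA,
\]
and the nonnegative quantities
\begin{align*}
\cF(\phi)&=\frac14\big\|A^{-1/2}Y\big\|_{\HS}^2=\frac14\sum_x\big\|A^{-1/2}Y\one_x\big\|_{\HS}^2,\\
\cG(\phi,\gamma)&=\sum_x\kappa_x,\qquad\kappa_x=\tr\big(K_+^{1/2}\gamma K_+^{1/2}+K_-^{1/2}(1-\gamma)K_-^{1/2}\big)(x,x),\\
e(\phi,\gamma)&=\cF(\phi)+\cG(\phi,\gamma)+\frac U4\sum_x\rho_x^2.
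\end{align*}
The following identity is a version with remainder of the concavity argument of \cite{KL} and \cite{BLS}.

\begin{lem}\label{lemidentity}
For every density matrix $\gamma$ and every field $\phi$,
\begin{equation}\label{eqidentity}
\cE(\gamma)-E_L(0)=e(\phi,\gamma)-\frac1U\sum_x\big|\phi_x-(\phi_\gamma)_x\big|^2.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eqgap}), $A^{-1}(x,x)=2/U$. Since the Pauli matrices are traceless,
\[
\cF(\phi)=\frac14\tr(A^{-1}K^2+A)-\frac12\tr|K|=-E_*+\frac1U\sum_x|\phi_x|^2-\frac12\tr|K|,
\]
with $E_*=-\frac14\tr(A^{-1}T^2+A)$. As $\tr K=0$, we also have
\begin{equation}\label{eqG}
\cG(\phi,\gamma)=\tr(K\gamma)+\frac12\tr|K|=\tr(T\gamma)+\sum_x\phi_x\cdot m_x+\frac12\tr|K|.
\end{equation}
Adding these formulas gives (\ref{eqidentity}) with $E_*$ in place of $E_L(0)$. The choice $\phi=\phi_\gamma$ shows that $\cE\ge E_*$. Now let
\[
K_0=T+\Delta_L(-1)^x\sigma_3,\qquad\gamma_0=\one_{(-\infty,0)}(K_0)=\tfrac12(1-A^{-1}K_0).
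\]
Here $K_0^2=A^2$, the excess charge of $\gamma_0$ is zero, and $H_{\gamma_0}=K_0$ by (\ref{eqgap}). So $\cE(\gamma_0)=E_*=E_L(0)$.
\end{proof}

The only nonzero entries of $B$ are $B(x,x)=|\phi_x|^2-\Delta_L^2$ and, for $y\sim x$, $B(x,y)=-(\phi_x+\phi_y)\cdot\sigma$. We measure the local deviation from N\'eel order by
\[
b_x=\big||\phi_x|^2-\Delta_L^2\big|+\sum_{y\sim x}|\phi_x+\phi_y|+|\rho_x|.
\]
If $|\phi|\le U$, then $\|B\|_{\HS}^2\le C\|Y\|_{\HS}^2\le C\cF(\phi)$, and hence
\begin{equation}\label{eqb}
\sum_x(b_x^2+\kappa_x)\le Ce(\phi,\gamma).
\end{equation}
For a ground state we always take $\phi=\phi_\gamma$, so that $e(\phi,\gamma)=I_L(q)\le C|q|$.

\begin{lem}\label{lemdescent}
There is $c_0>0$ such that every projector $\gamma$ of rank $|\Lambda|+q$ satisfies
\[
E_L(q)\le\cE(\gamma)-c_0\big\|[H_\gamma,\gamma]\big\|_{\HS}^2.
\]
\end{lem}

\begin{proof}
We deform $\gamma$ along its commutator with the mean-field operator, as in \cite[section 4]{RN}. Let $X=[H_\gamma,\gamma]=-X^*$ and $\gamma_t=e^{-tX}\gamma e^{tX}$. Then $\|\dot\gamma_t\|_{\HS}\le2\|X\|_{\HS}$ and $\|\ddot\gamma_t\|_1\le4\|X\|_{\HS}^2$. By (\ref{eqexpand}), the second derivative of $\cE(\gamma_t)$ is at most $C\|X\|_{\HS}^2$. The first derivative at $0$ is $\tr(H_\gamma[\gamma,X])=\tr X^2=-\|X\|_{\HS}^2$. We take $t=1/C$.
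\end{proof}

We use the same notation on $\Z^d$, with $\Delta$ in place of $\Delta_L$. Formulas (\ref{eqodd}) and (\ref{eqb}) remain valid there. Suppose that $L_n\to\infty$ and that the fields $\phi_n$ are uniformly bounded and converge pointwise to $\phi$. Then $K_{\phi_n}\to K_\phi$ strongly, and the same holds for continuous functions of these operators and of $A$. If moreover $\gamma_n\to\gamma$ weakly, then each term of the sums over $x$ defining $e(\phi_n,\gamma_n)$ converges to the corresponding term of $e(\phi,\gamma)$. We also recall that Hilbert--Schmidt convergence is preserved under multiplication, on either side, by a strongly convergent sequence of self-adjoint operators.

\section{Proof of theorem \ref{thmdoping}}\label{secdoping}

We first show that electrons can be added at a cost per particle strictly below $\Delta$. This keeps the occupied levels away from the band edge, and confinement follows.

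\subsection{The binding inequality}

\begin{prop}\label{propbinding}
There are an integer $k\ge1$, with $k=1$ if $d\le3$, and constants $\delta\in(0,\Delta)$ and $\nu>0$ such that, for large $L$ and all integers $|q|\le\nu|\Lambda|$,
\begin{equation}\label{eqbinding}
I_L(q+k)\le I_L(q)+k(\Delta-\delta).
\end{equation}
\end{prop}

The trial orbitals are constructed on $\Z^d$.

\begin{lem}\label{lemtrial}
There is a projector $P\le1-\gamma_0$ on $\ell^2(\Z^d;\C^2)$ of finite rank $k$, with $k=1$ if $d\le3$, whose range consists of spin-up functions and which satisfies
\begin{equation}\label{eqtrial}
\tr(K_0P)-c_0\big\|(1-\gamma_0)V_P\gamma_0\big\|_{\HS}^2<k\Delta.
\end{equation}
\end{lem}

\begin{proof}
Let $u_1,\dots,u_k$ be orthonormal spin-up functions supported in a finite set $\Omega$ of even sites, and set $t^2=\frac1k\sum_j\|Tu_j\|^2$. On spin-up functions supported on even sites, define
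\[
J=\big(2A(A+\Delta)\big)^{-1/2}(A+\Delta+T).
\]
The operator $A$ preserves the two sublattices and $T$ exchanges them. It follows that $J$ is an isometry and that $K_0J=AJ$. In Fourier variables one sees that
\[
\|Ju-u\|\le\frac{\|Tu\|}\Delta,\qquad\langle u,Au\rangle\le\Delta\|u\|^2+\frac{\|Tu\|^2}{2\Delta}.
\]
So $P=\sum_j|Ju_j\rangle\langle Ju_j|$ is a projector below $1-\gamma_0$, and $\tr(K_0P)\le k\Delta+kt^2/(2\Delta)$.

Let $n(x)=\tr P(x,x)$. Then $\sum_{x\notin\Omega}n(x)\le kt^2/\Delta^2$. Since $\Omega+e_1$ is disjoint from $\Omega$, we obtain, provided $t\le\Delta/2$,
\begin{equation}\label{eqstaggered}
\sum_{x\in\Omega}\big(n(x)-n(x+e_1)\big)\ge\frac k2.
\end{equation}
The operator $V_P$ vanishes on spin-up functions and multiplies spin-down functions by $Un$. For $y\sim x$ we have $A^{-1}(x,y)=0$, so
\[
\gamma_0(x,y)=-\frac12(A^{-1}T)(x,y)=\frac1{4d}\int\frac{\varepsilon^2}{\sqrt{\varepsilon^2+\Delta^2}}\frac{dp}{(2\pi)^d}=:\tau>0.
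\]
Keeping only these entries and using (\ref{eqstaggered}), we find
\[
\big\|(1-\gamma_0)V_P\gamma_0\big\|_{\HS}^2=\frac12\big\|[V_P,\gamma_0]\big\|_{\HS}^2
\ge\frac{U^2\tau^2}2\sum_{x\in\Omega}\big(n(x)-n(x+e_1)\big)^2\ge\frac{U^2\tau^2k^2}{8|\Omega|}.
\]
As $k\le|\Omega|$, it is therefore enough to make $t^2|\Omega|/k$ arbitrarily small.

Suppose first that $d\le3$. Choose $F\in C_c^\infty(\R^d)$ equal to $1$ on $[-1,1]^d$. With $s=x_1+\dots+x_d$, let
\[
f(x)=F\Big(\frac s{R^3},\frac{x_2-x_1}R,\dots,\frac{x_d-x_1}R\Big),\qquad u(x)=\cos\Big(\frac{\pi s}2\Big)f(x).
\]
The function $u$ is supported on at most $CR^{d+2}$ even sites, and $\|u\|^2\ge cR^{d+2}$. Moreover
\[
Tu(x)=\sin\Big(\frac{\pi s}2\Big)\sum_j\big(f(x+e_j)-f(x-e_j)\big).
\]
Both $\sum_j\partial_jf$ and the third derivatives of $f$ are $O(R^{-3})$, so $|Tu|\le CR^{-3}$. With $k=1$ and $u_1=u/\|u\|$, we get $t^2|\Omega|\le CR^{d-4}$, which tends to $0$.

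For arbitrary $d$, let $R$ be even and let $\Omega$ be the set of even sites of $\{1,\dots,R\}^d$. Given a small $\alpha>0$, take the functions $|\Omega|^{-1/2}e^{ip\cdot x}\one_\Omega$ with $p\in\frac{2\pi}R(\Z/R\Z)^d$ and $0<\varepsilon(p)<\alpha$. They are orthonormal, because no two of these momenta differ by $(\pi,\dots,\pi)$. We have $t\le\alpha+CR^{-1/2}$. Since $\nabla\varepsilon\ne0$ at $(\pi/2,\dots,\pi/2)$, we also have $k/|\Omega|\ge c\alpha$ for large $R$. Hence $t^2|\Omega|/k\le C\alpha$ for large $R$.
\end{proof}

\begin{proof}[Proof of proposition \ref{propbinding}]
Take $P$ from lemma \ref{lemtrial}, and choose $\delta\in(0,\Delta)$ so that the left side of (\ref{eqtrial}) is at most $k(\Delta-2\delta)$. Suppose that (\ref{eqbinding}) fails along a sequence with $L_n\to\infty$ and $q_n/L_n^d\to0$. Let $\gamma_n$ be ground states of charge $q_n$.

By (\ref{eqb}) and averaging over translations, we may translate $\gamma_n$ so that
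\[
\sum_x(1+|x|)^{-d-1}(b_x^2+\kappa_x)\le C|q_n|/L_n^d\longrightarrow0.
\]
After passing to a subsequence and applying a global spin rotation, $H_{\gamma_n}$ and $K_{\phi_{\gamma_n}}$ converge strongly to $K_0$, and $\gamma_n$ has a weak limit $\gamma$. For this limit, $\kappa_x=0$ at every site. As $K_0$ is invertible, this forces $\gamma=\gamma_0$. Weak convergence of projectors to a projector is strong, so $\gamma_n\to\gamma_0$ strongly.

Restrict an orthonormal basis of the range of $P$ to $\Lambda$, apply $1-\gamma_n$ and orthonormalize. This gives projectors $P_n\le1-\gamma_n$ of rank $k$ with $P_n\to P$ in trace norm. Put $\tilde\gamma_n=\gamma_n+P_n$. Since $\det P(x,x)=0$, formula (\ref{eqexpand}) gives
\[
\cE(\tilde\gamma_n)-\cE(\gamma_n)\longrightarrow\tr(K_0P).
\]
Since $\gamma_n$ commutes with $H_{\gamma_n}$ and $PV_P=0$,
\[
(1-\tilde\gamma_n)[H_{\tilde\gamma_n},\tilde\gamma_n]\gamma_n=(1-\tilde\gamma_n)V_{P_n}\gamma_n\longrightarrow(1-\gamma_0)V_P\gamma_0
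\]
in Hilbert--Schmidt norm. Lemma \ref{lemdescent}, applied to $\tilde\gamma_n$, now yields
\[
\limsup_n\big(I_{L_n}(q_n+k)-I_{L_n}(q_n)\big)\le k(\Delta-2\delta),
\]
a contradiction.
\end{proof}

\subsection{The charge does not spread}\label{secspread}

Set $a=\Delta-\delta/2$. Let $\gamma$ be a ground state of charge $q$, with $1\le q\le\nu|\Lambda|$. We write $H=H_\gamma=K+W$ with $W=U\rho/2$, and
\[
\Pi=\one_{[-a,a]}(H),\qquad\gamma_>=\gamma\,\one_{(a,\infty)}(H).
\]

\begin{lem}\label{lemcount}
The rank $M$ of $\gamma_>$ is at most $C$. If $d\le3$, then $M=0$.
\end{lem}

\begin{proof}
Let $\psi_1,\dots,\psi_M$ be orthonormal eigenvectors of $H$ spanning the range of $\gamma_>$, and suppose that $M\ge k$. Let $P$ be the projector on $k$ of them. By (\ref{eqexpand}),
\[
I_L(q-k)\le I_L(q)-ka+U\sum_x\det P(x,x).
\]
Together with (\ref{eqbinding}) this gives $U\sum_x\det P(x,x)\ge k\delta/2$, which is impossible if $k=1$.

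For $k\ge2$, the determinant $\det P(x,x)$ is the sum of $|\det(\psi_i(x),\psi_j(x))|^2$ over the chosen pairs $i<j$. Also $\sum_x\det\gamma_>(x,x)\le M/2$. Averaging over the choice of $P$, we obtain
\[
\frac{k\delta}2\le\frac{Uk(k-1)}{2(M-1)},
\]
so $M\le1+Uk/\delta$.
\end{proof}

Fix $\eta>0$ such that $(\Delta_L^2-\eta)^{1/2}-U\eta/2\ge a+\delta/4$ for large $L$, and define
\[
\cD=\{x\in\Lambda;\ b_x\ge\eta\},\qquad\ell(x)=\dist(x,\cD),
\]
with $\ell=\infty$ if $\cD$ is empty. By (\ref{eqb}), $|\cD|\le Cq$. The next two lemmas use weights in the manner of Combes and Thomas (\cite{CT}).

\begin{lem}\label{lemgap}
For all $x$, we have $\|\one_x\Pi\|\le2e^{-c\ell(x)}$.
\end{lem}

\begin{proof}
If $u$ vanishes on $\cD$, then $|\langle u,Bu\rangle|\le\sum_xb_x|u(x)|^2\le\eta\|u\|^2$ and $\|Wu\|\le\frac U2\eta\|u\|$. Since $K^2=A^2+B$, it follows that
\begin{equation}\label{eqlocalgap}
\|Hu\|\ge(a+\delta/4)\|u\|.
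\end{equation}
In particular $\Pi=0$ if $\cD$ is empty. Otherwise, let $\omega=e^{c\ell}$ with $2d(e^c-1)=\delta/8$, so that $\|[T,\omega]\omega^{-1}\|\le\delta/8$. The function $\omega-1$ vanishes on $\cD$, and
\[
H(\omega-1)\Pi=(\omega-1)\Pi\,H\Pi+[T,\omega]\Pi.
\]
By (\ref{eqlocalgap}), the number $z=\|(\omega-1)\Pi\|$ satisfies $(a+\delta/4)z\le az+(z+1)\delta/8$. So $z\le1$ and $\|\omega\Pi\|\le2$.
\end{proof}

It remains to control the polarization of the sea. We fix an odd function $g\in C_c^\infty(\R)$ which is nondecreasing on $[-2d-U,2d+U]$ and equal to $1$ on $[a,2d+U]$.

\begin{lem}\label{lemresponse}
We have $\|g(H)-g(K)\|_1\le C\sum_x|\rho_x|$. Moreover, there is a real symmetric matrix $\chi\ge0$ on $\Lambda$ such that $\tr g(H)(x,x)=(\chi\rho)_x$ and
\begin{equation}\label{eqinverse}
\big|(2+\chi)^{-1}(x,z)\big|\le C_N(1+|x-z|)^{-N}\qquad\text{for all }N\ge1.
\end{equation}
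\end{lem}

\begin{proof}
Write $g(\lambda)=\int\hat g(t)e^{it\lambda}dt$ and $H_s=K+sW$. Duhamel's formula gives $g(H)-g(K)=\mathcal L(W)$, where
\[
\mathcal L(V)=\int_0^1ds\int_\R dt\,i\hat g(t)\int_0^t e^{it'H_s}Ve^{i(t-t')H_s}\,dt'.
\]
The trace norm bound follows. Let $\chi(x,y)=\frac U2\tr(\one_x\mathcal L(\one_y))$. By (\ref{eqodd}), $\tr g(H)(x,x)=(\chi\rho)_x$. If $(\lambda_i,u_i)$ are the eigenpairs of $H_s$, then for real functions $V,V'$,
\[
\tr\big(V'\mathcal L(V)\big)=\int_0^1\sum_{i,j}\frac{g(\lambda_i)-g(\lambda_j)}{\lambda_i-\lambda_j}\langle u_i,Vu_j\rangle\langle u_j,V'u_i\rangle\,ds,
\]
where the quotient means $g'(\lambda_i)$ if $\lambda_i=\lambda_j$. These quotients are nonnegative, so $\chi$ is real, symmetric and positive semidefinite.

Since $H_s^n(x,y)=0$ for $n<|x-y|$, the exponential series gives
\[
\|\one_xe^{itH_s}\one_y\|\le\min\big(1,e^{C|t|-|x-y|}\big).
\]
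As $\hat g$ decays rapidly, $|\chi(x,y)|\le C_N(1+|x-y|)^{-N}$ for all $N$. Fix $z$ and let $\omega_x=(1+\alpha|x-z|)^N$ with $0<\alpha\le1$. Then $|\omega_x/\omega_y-1|\le\alpha(1+|x-y|)^N$, and Schur's test gives $\|\omega\chi\omega^{-1}-\chi\|\le C_N\alpha$. We choose $\alpha$ so that this is at most $1$. Then $\|\omega(2+\chi)^{-1}\omega^{-1}\|\le1$, which implies (\ref{eqinverse}).
\end{proof}

\begin{proof}[End of the proof of theorem \ref{thmdoping}]
By lemma \ref{lembasic}, $\mu>0$, so all negative levels of $H$ are occupied. Hence
\begin{equation}\label{eqdecomp}
1-2\gamma=g(H)+\Gamma-2\gamma_>,\qquad\Gamma=\Pi\big(1-2\gamma-g(H)\big)\Pi,
\end{equation}
with $\|\Gamma\|\le2$. Taking the trace at each site, we find
\[
\big((2+\chi)\rho\big)_z=2\tr\gamma_>(z,z)-\tr\Gamma(z,z).
\]
By lemma \ref{lemgap}, $|\tr\Gamma(z,z)|\le Ce^{-2c\ell(z)}$. We apply (\ref{eqinverse}) with exponent $N+d+1$ and use $1+\ell(x)\le(1+|x-z|)(1+\ell(z))$. This gives (\ref{eqconfine}) with
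\[
w_x=2\sum_z\big|(2+\chi)^{-1}(x,z)\big|\tr\gamma_>(z,z).
\]
By lemma \ref{lemcount}, $\sum_xw_x\le C$, and $w=0$ if $d\le3$.
\end{proof}

\begin{proof}[Proof of corollary \ref{corperiod}]
By (\ref{eqconfine}) with $N=d+1$,
\[
\sum_{\ell(x)>r}|\rho_x|\le\frac{Cq}r+\sum_xw_x.
\]
This is at most $q/2$ for a suitable fixed $r$ and all $q\ge q_0$. The remaining sites, of which there are at most $Cq$, carry a charge at least $q/2$. So $\max_x\rho_x\ge c$. If $\rho$ is invariant under a group of translations of index $j$, the maximum is attained on at least $|\Lambda|/j$ sites. Then (\ref{eqb}) gives $c^2|\Lambda|/j\le\sum_x\rho_x^2\le Cq$.
\end{proof}

\section{Proof of theorem \ref{thmbag}}\label{secbag}

In this section $d\le3$ and $q=1$. By (\ref{eqbinding}), $I_L(1)\le\Delta-\delta$. By theorem \ref{thmdoping}, the set $\cD$ is nonempty and has at most $C$ points. We have to bound its diameter, and we do so by the concentration-compactness method (\cite{Lions}).

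\subsection{Strict subadditivity}

\begin{lem}\label{lemstrict}
There is $c_1>0$ such that, for large $L$ and $0\le\theta\le|\Lambda|$,
\begin{equation}\label{eqstrict}
I_L(\theta)\ge\min(\theta,1)\,I_L(1)+c_1\big(\min(\theta,1-\theta)\big)_+.
\end{equation}
\end{lem}

\begin{proof}
For $\theta\ge1$ this follows from monotonicity. Let $\gamma$ be a minimizer for $\theta\in[0,1]$, let $K=K_{\phi_\gamma}$, and let $\lambda$ be the lowest eigenvalue of $|K|$. If $\lambda>0$, the positive and negative spectral projectors $P_\pm$ of $K$ both have rank $|\Lambda|$, so
\[
\cG(\phi_\gamma,\gamma)\ge\lambda\big(\tr P_+\gamma-\tr P_-(1-\gamma)\big)=\lambda\theta.
\]
The bound $\cG\ge\lambda\theta$ also holds if $\lambda=0$. Moreover $\|Y\|\ge\Delta_L-\lambda$. Hence lemma \ref{lemidentity} gives
\[
I_L(\theta)\ge\lambda\theta+c(\Delta_L-\lambda)_+^2\ge\Delta_L\theta-C\theta^2.
\]
The function $I_L(\theta)-\theta I_L(1)$ is concave on $[0,1]$ and vanishes at both ends. For large $L$ it is at least $\theta(\delta/2-C\theta)$, so it exceeds a fixed positive constant at a fixed small $\theta$. This proves (\ref{eqstrict}).
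\end{proof}

\subsection{The charge does not split}

The following lemma turns a local limit of ground states into a trial state on a large torus. Its proof is given in the appendix.

\begin{lem}\label{lemglue}
Let $\phi:\Z^d\to\R^3$ satisfy $|\phi|\le U/2$ and $\cF(\phi)<\infty$. Let $\gamma$ be a density matrix on $\ell^2(\Z^d;\C^2)$ such that $Z=1-2\gamma-g(K_\phi)$ is trace class. Then there are real numbers $q_L\to\sum_x\rho_x$ such that
\[
\limsup_{L\to\infty}I_L(q_L)\le e(\phi,\gamma).
\]
\end{lem}

Let $\gamma_n$ be ground states of charge $1$, with $L_n\to\infty$ and sets $\cD_n$. After passing to a subsequence, $I_{L_n}(1)$ converges to some $I\ge0$. We may also assume that $\cD_n$ is the union of a fixed number $r\ge1$ of nonempty clusters, whose diameters are bounded and whose mutual distances tend to infinity.

Translate a point of the $j$-th cluster to the origin. Along a further subsequence, $\gamma_n$ converges weakly to a density matrix $\gamma^j$ with excess charge $\rho^j$, and $\phi_{\gamma_n}$ converges pointwise to $\phi^j$. Set $q_j=\sum_x\rho^j_x$ and $e^j=e(\phi^j,\gamma^j)$. Then
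\begin{equation}\label{eqprofiles}
\sum_{j=1}^rq_j=1,\qquad\sum_{j=1}^re^j\le I,\qquad e^j>0.
\end{equation}
The first relation follows from (\ref{eqconfine}) with $w=0$. The second is Fatou's lemma, since $e$ is a sum of nonnegative local terms and the clusters separate. The third follows from (\ref{eqb}), because $b_0\ge\eta$ in the limit.

By lemma \ref{lemgap}, $\tr\Pi\le C$ for each $\gamma_n$. So (\ref{eqdecomp}), (\ref{eqconfine}) and lemma \ref{lemresponse} show that $1-2\gamma_n-g(K_{\phi_{\gamma_n}})$ is bounded in trace norm. Its weak limits are therefore trace class, and lemma \ref{lemglue} applies to each pair $(\phi^j,\gamma^j)$. Combining it with lemma \ref{lemstrict}, we obtain
\begin{equation}\label{eqlower}
e^j\ge\min(|q_j|,1)\,I+c_1\big(\min(|q_j|,1-|q_j|)\big)_+.
\end{equation}

Suppose that $r\ge2$. If $|q_j|\ge1$ for some $j$, then $e^j\ge I$, which contradicts (\ref{eqprofiles}). Otherwise all $|q_j|$ are smaller than $1$, and their sum is at least $1$. Summing (\ref{eqlower}) then gives $\sum_je^j>I$, which again contradicts (\ref{eqprofiles}).

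Hence $r=1$ for every such sequence. It follows that the diameter of $\cD$ is bounded uniformly over all ground states of charge $1$. The estimate in theorem \ref{thmbag} is then (\ref{eqconfine}), with any $x_0\in\cD$.

Finally, choose the sequence so that $I=\liminf_LI_L(1)$. Lemma \ref{lemglue} gives $q_L\to1$ with $\limsup_LI_L(q_L)\le e^1\le I$. By (\ref{eqstrict}), $\limsup_LI_L(1)\le I$. So the limit exists, and it is at most $\Delta-\delta$.\qed

\section{Solutions of the Hartree--Fock equations on $\Z^d$}\label{secsolutions}

We now prove theorem \ref{thmsolution}. Let $\gamma_n$ be ground states of charge $1$, translated so that $0\in\cD_n$. By section \ref{secbag}, the sets $\cD_n$ lie in a fixed ball. Let $\mu_n$ be the highest occupied eigenvalue and $\psi_n$ a normalized eigenvector. Lemmas \ref{lembasic} and \ref{lemcount} give $0<\mu_n\le a$. Lemma \ref{lemgap} then gives
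\[
|\psi_n(x)|\le Ce^{-c|x|},\qquad|\Gamma_n(x,y)|\le Ce^{-c(|x|+|y|)},
\]
where $\Gamma_n=1-2\gamma_n-g(H_{\gamma_n})$ as in (\ref{eqdecomp}).

Along a subsequence, $\mu_n\to\mu$, $\psi_n\to\psi$ in $\ell^2$, $\Gamma_n$ converges in Hilbert--Schmidt norm, and the charges and magnetizations converge pointwise. Then $g(H_{\gamma_n})$ converges strongly, and hence so does $\gamma_n$. The limit $\gamma$ is a projector and $H_{\gamma_n}\to H_\gamma$ strongly. The relations
\[
[H_{\gamma_n},\gamma_n]=0,\qquad(H_{\gamma_n}-\mu_n)\gamma_n\le0\le(H_{\gamma_n}-\mu_n)(1-\gamma_n)
\]
pass to the limit and give (\ref{eqHF}). Also $H_\gamma\psi=\mu\psi$, with $\psi$ normalized and exponentially decaying.

The decay of $\rho$ and the identity $\sum_x\rho_x=1$ follow from theorem \ref{thmbag}. Passing to the limit in (\ref{eqmupositive}) gives $\mu>0$, and passing to the limit in (\ref{eqb}) gives (\ref{eqneelinfinity}). Finally, $H_\gamma^2-A^2$ is compact, so $H_\gamma$ has no essential spectrum in $(-\Delta,\Delta)$. Since $\mu\le a<\Delta$, the eigenvalue $\mu$ is discrete.\qed

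\appendix
\section{Proof of lemma \ref{lemglue}}

We first replace $\phi$ by a field which is exactly antiferromagnetic far away. We then transfer $\gamma$ to the new field. Throughout, $K=K_\phi$.

\medskip
\noindent\emph{Step 1: the field.} Since $\cF(\phi)<\infty$, the operator $B$ is Hilbert--Schmidt. So $|\phi|-\Delta\in\ell^2$. The unit vectors $n_x=(-1)^x\phi_x/|\phi_x|$ are defined for large $x$, and
\[
\epsilon_R=\sum_{x\sim y,\ |x|_\infty,|y|_\infty\ge R}|n_x-n_y|^2\longrightarrow0\qquad(R\to\infty).
\]
We claim that there is a field of unit vectors $n'$ on $\{|x|_\infty\ge R\}$ which equals $n$ for $|x|_\infty=R$, equals a single constant for $|x|_\infty\ge2R$, and satisfies
\begin{equation}\label{eqextension}
\sum_{x\sim y}|n'_x-n'_y|^2\le C(\epsilon_R+R^{-1}).
\end{equation}

If $d=1$, we join $n_R$ and $n_{-R}$ to a fixed unit vector along great circles, in $R$ equal steps.

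If $d\ge2$, the discrete Poincar\'e inequality on the annulus $\mathcal A=\{R\le|x|_\infty\le3R\}$ gives a value $\bar n$ of $n$ with $\sum_{\mathcal A}|n_x-\bar n|^2\le CR^2\epsilon_R$. Let
\[
v_x=\bar n+\big(2-|x|_\infty/R\big)_+(n_x-\bar n)\qquad(|x|_\infty\ge R).
\]
Then $\sum_{x\sim y}|v_x-v_y|^2\le C\epsilon_R$. To return to the sphere, we use the averaged projection of Hardt, Kinderlehrer and Lin (\cite{HKL}). For $\xi\in\R^3$ with $|\xi|\le1/2$, let $\pi_\xi(v)$ be the point where the ray from $\xi$ through $v$ meets the unit sphere. This map fixes the sphere, and
\[
|\pi_\xi(v)-\pi_\xi(v')|\le C\frac{|v-v'|}{|v-\xi|}.
\]
The integral of $|v-\xi|^{-2}$ over $|\xi|\le1/2$ is bounded uniformly in $v$. Hence $n'=\pi_\xi(v)$ satisfies (\ref{eqextension}) for some $\xi$ outside the range of $v$. This proves the claim.

Let $\phi^R_x=\phi_x$ for $|x|_\infty\le R$, and $\phi^R_x=\Delta(-1)^xn'_x$ elsewhere. On $\Lambda$ we take
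\[
\phi_L=\frac{\Delta_L}\Delta\,\phi^R,\qquad R=\lfloor L/8\rfloor,
\]
and we denote the associated operators by $K_L$, $A_L$, $B_L$ and $Y_L$. For large $L$ we have $|\phi_L|\le U$, and $\phi_L\to\phi$ pointwise. Since $L$ is even, $B_L$ vanishes on the bonds that wrap around the torus. By (\ref{eqextension}), $B_L\to B$ in Hilbert--Schmidt norm.

\medskip
\noindent\emph{Step 2: spectral quantities.} The equation $|K_L|Y_L+Y_LA_L=B_L$ gives
\[
Y_L=\int_0^\infty e^{-t|K_L|}B_Le^{-tA_L}\,dt,
\]
and likewise on $\Z^d$. By dominated convergence, $Y_L\to Y$ in Hilbert--Schmidt norm. Hence $\cF(\phi_L)\to\cF(\phi)$.

Let $h(\lambda)=|\lambda|-\lambda g(\lambda)$. On the spectra of our operators, $h$ is even and nonnegative, and it vanishes for $|\lambda|\ge a$. Put $G_L=h(K_L)^{1/2}$ and $D_L=\min(|K_L|,a)$. Then $D_LG_L-G_LA_L=G_LY_L$. Since $D_L\le a$ and $A_L\ge a+\delta/4$,
\[
G_L=-\int_0^\infty e^{tD_L}G_LY_Le^{-tA_L}\,dt.
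\]
The same formula holds on $\Z^d$. As $G_L$ converges strongly, $G_LY_L$ converges in Hilbert--Schmidt norm, and hence so does $G_L$. Therefore $\tr h(K_L)\to\tr h(K)<\infty$.

\medskip
\noindent\emph{Step 3: the density matrix.} Let $Z_L=\one_\Lambda Z\one_\Lambda$, which tends to $Z$ in trace norm, and let $S_L=g(K_L)+Z_L$. We claim that
\begin{equation}\label{eqclip}
\tr\big(|S_L|-1\big)_+\longrightarrow0.
\end{equation}
Let $P_L=\one_{(1,\infty)}(S_L)$ and $X_L=1-g(K_L)\ge0$. Then
\[
\tr(S_L-1)_+=\tr(P_LZ_L)-\tr\big(X_L^{1/2}P_LX_L^{1/2}\big).
\]
Along any subsequence on which $P_L$ converges weakly to some $P\ge0$, the first term tends to $\tr(PZ)$. Let $X=1-g(K)$, and note that $X-Z=2\gamma\ge0$. By Fatou's lemma, the lower limit of the second term is at least
\[
\tr\big(X^{1/2}PX^{1/2}\big)=\tr\big(P^{1/2}XP^{1/2}\big)\ge\tr(PZ).
\]
So $\tr(S_L-1)_+\to0$. The same argument applies to $-S_L$, using $\gamma\le1$, and (\ref{eqclip}) follows.

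Let $S_L'$ be obtained by truncating the eigenvalues of $S_L$ to $[-1,1]$. Then $\gamma_L=(1-S_L')/2$ is a density matrix, and $\|S_L'-S_L\|_1\to0$. By (\ref{eqodd}), the excess charge of $\gamma_L$ converges in $\ell^1$ to $-\frac12\tr Z(x,x)=\rho_x$. In particular its total charge $q_L$ tends to $\sum_x\rho_x$. By (\ref{eqG}) and step 2,
\[
\cG(\phi_L,\gamma_L)=\frac12\tr h(K_L)-\frac12\tr(K_LZ_L)+o(1)\longrightarrow\frac12\tr h(K)-\frac12\tr(KZ).
\]
Inserting $\gamma=\frac12(1-g(K)-Z)$ in the definition of $\cG$ shows that this limit is $\cG(\phi,\gamma)$. Thus $e(\phi_L,\gamma_L)\to e(\phi,\gamma)$. Since $I_L(q_L)\le e(\phi_L,\gamma_L)$ by lemma \ref{lemidentity}, the proof is complete.\qed

\begin{thebibliography}{99}

\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994), 3--89.

\bibitem{BLT} V. Bach, E. H. Lieb and M. V. Travaglia, \emph{Ferromagnetism of the Hubbard model at strong coupling in the Hartree--Fock approximation}, Rev. Math. Phys. \textbf{18} (2006), 519--543.

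\bibitem{CLL} C. Charlier, E. Langmann and J. Lenells, \emph{On the Hartree--Fock phase diagram for the two-dimensional Hubbard model}, arXiv:2512.20441.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{FJMM} A. J. Fern\'andez, L. Jeanjean, R. Mandel and M. Mari\c s, \emph{Non-homogeneous Gagliardo--Nirenberg inequalities in $\R^N$ and application to a biharmonic non-linear Schr\"odinger equation}, J. Differential Equations \textbf{330} (2022), 1--65.

\bibitem{HLS} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 453--499.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 297--322.

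\bibitem{KL} T. Kennedy and E. H. Lieb, \emph{An itinerant electron model with crystalline or magnetic long range order}, Physica A \textbf{138} (1986), 320--358.

\bibitem{LL} E. Langmann and J. Lenells, \emph{Update of Hartree--Fock theory for Hubbard-like models}, arXiv:2506.16525.

\bibitem{LW} E. Langmann and M. Wallin, \emph{Mean-field approach to antiferromagnetic domains in the doped Hubbard model}, Phys. Rev. B \textbf{55} (1997), 9439.

\bibitem{LeW} E. Lenzmann and T. Weth, \emph{Symmetry breaking for ground states of biharmonic NLS via Fourier extension estimates}, J. Anal. Math. \textbf{152} (2024), 777--800.

\bibitem{LR} M. Lewin and N. Rougerie, \emph{On the binding of polarons in a mean-field quantum crystal}, ESAIM Control Optim. Calc. Var. \textbf{19} (2013), 629--656.

\bibitem{Lieb} E. H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459.

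\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{RN} S. Rota Nodari, \emph{The relativistic mean-field equations of the atomic nucleus}, Rev. Math. Phys. \textbf{24} (2012), 1250008.

\bibitem{SWZ} J. R. Schrieffer, X.-G. Wen and S.-C. Zhang, \emph{Spin-bag mechanism of high-temperature superconductivity}, Phys. Rev. Lett. \textbf{60} (1988), 944--947.

\bibitem{Schulz} H. J. Schulz, \emph{Incommensurate antiferromagnetism in the two-dimensional Hubbard model}, Phys. Rev. Lett. \textbf{64} (1990), 1445--1448.

\bibitem{Su} W. P. Su, \emph{Spin polarons in the two-dimensional Hubbard model: a numerical study}, Phys. Rev. B \textbf{37} (1988), 9904.

\bibitem{Verges} J. A. Verg\'es, E. Louis, P. S. Lomdahl, F. Guinea and A. R. Bishop, \emph{Holes and magnetic textures in the two-dimensional Hubbard model}, Phys. Rev. B \textbf{43} (1991), 6099.

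\bibitem{ZG} J. Zaanen and O. Gunnarsson, \emph{Charged magnetic domain lines and the magnetism of high-$T_c$ oxides}, Phys. Rev. B \textbf{40} (1989), 7391.

\end{thebibliography}

\end{document}
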